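\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rel}{\mathcal{R}}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\lab}{lab}
\newcommand{\trans}[2]{\xrightarrow{\ #1 \,\mid\, #2\ }}

\title{Fractional distortion from an adding machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dani and Riley proved that the $k$-fold iterated exponential of $n^{p/q}$ is the distortion function of a free subgroup of a hyperbolic group, for all integers $p>q>0$ and $k>0$. We give a short proof, in which the relators record the transitions of a four-state adding machine and the only tool is Greendlinger's lemma. Our groups are $C'(1/6)$ for every $k$, and some irrational exponents occur as well. We also recover the extension in which the subgroup is any prescribed non-elementary torsion-free hyperbolic group.
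\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Our results}

A subgroup of a hyperbolic group can be badly distorted even when it is hyperbolic itself, and the possible rates of distortion are far from classified. Mj \cite{Mitra2} asked whether one can realize $\exp(f(n))$ in this way for a prescribed increasing function $f$. Dani and Riley \cite{DR} showed that one can when $f(n)=n^{p/q}$ with $p>q>0$, and also when $f$ is an iterated exponential of such a power. Their proof rests on a long analysis of van Kampen diagrams. We give a different construction, for which no such analysis is needed.

Put $\exp^0(x)=x$ and $\exp^{j+1}(x)=\exp(\exp^j(x))$. Distortion and the relation $\simeq$ are defined in Section~\ref{sec:prelim}.

\begin{mainthm}\label{main}
Let $k\geq 1$, $P\geq 1$ and $Q\geq 2$ be integers, and let $\alpha=1+\log_Q P$. There is a hyperbolic group $G$ with a free subgroup $H$ of rank $4$ such that
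$$\Dist_H^G(n)\ \simeq\ \exp^k(n^{\alpha}).$$
In particular, for all integers $p>q>0$, the choice $P=2^{p-q}$ and $Q=2^q$ gives distortion $\exp^k(n^{p/q})$.
\end{mainthm}

The last sentence is the main theorem of \cite{DR}. Other choices of $P$ and $Q$ give irrational exponents, such as $1+\log_3 2$. For every $k$, our presentation of $G$ satisfies the uniform $C'(1/6)$ condition. So $G$ is $\mathrm{CAT}(-1)$ \cite{Brown}, and is virtually special and residually finite \cite{Agol, Wise2}. In \cite{DR} these properties are obtained for $k=1$.

As in \cite{DR}, an amalgam lets us prescribe the subgroup.

\begin{mainthm}\label{any}
Let $k$ and $\alpha$ be as in Theorem~\ref{main}. Every non-elementary torsion-free hyperbolic group $H$ embeds in a hyperbolic group $\Gamma$ with $\Dist_H^\Gamma(n)\simeq\exp^k(n^\alpha)$.
\end{mainthm}

The corresponding statement in \cite{DR} also lists Ackermann functions, by appeal to the examples of \cite{BDR}. We do not revisit those examples, but our transfer result, Proposition~\ref{prop:transfer}, accepts any non-trivial finite-rank free subgroup of a hyperbolic group.

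\subsubsection*{Background}
Mj \cite{Mitra1} found free subgroups of hyperbolic groups with distortion $\exp^k(n)$, and Barnard, Brady and Dani \cite{BBD} gave $\mathrm{CAT}(-1)$ examples. Brady, Dison and Riley \cite{BDR} found free subgroups whose distortion is at least Ackermannian.

To obtain fractional exponents, Dani and Riley \cite{DR} compare the frequencies of two letters under a polynomially growing automorphism of a free group. They then add small-cancellation words in the manner of Rips \cite{Rips} and Wise \cite{Wise1}. For $k>1$ they amalgamate the result with free-by-free groups of Brady and Tran \cite{BrT}.

More recently, Dani and Riley \cite{DR2} applied Wise's version of the Rips construction to $S$-machine groups. This realizes many further functions, including $2^{n^\beta}$ for all rational $\beta\geq 3$. The subgroups there are not finitely presentable, so that work does not yield Theorem~\ref{main}.

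\subsubsection*{Innovations}
We associate relators to the transitions of a finite-state transducer, in such a way that every geodesic word for an element of $H$ can be read in an explicit graph. The distortion is then essentially the exponential of the length of the longest word that can be reached in $n$ steps in this graph. One estimate gives both the fractional exponent and, on repetition, the iterated exponentials.

Several ingredients are borrowed.
\begin{itemize}
\item From \cite{DR} we take the overall plan: reach a word of length $n^\alpha$ at cost $n$, and let small-cancellation words expand exponentially along it. The amalgam used for Theorem~\ref{any}, and the proof that it is hyperbolic, are also from there.
\item The long words in our relators come from Rips \cite{Rips}. Stacking expansions of positive words to iterate the exponential is the method of \cite{BBD}.
\item The adding machine, and the graphs and square complexes attached to transducers, are familiar from the theory of automaton groups \cite{GM, Nek}. Fractional growth under finite-state rewriting is known for Lindenmayer systems \cite{Vitanyi}, and ratios of logarithms occur as exponents for snowflake groups \cite{BB}.
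\item Folded graphs are due to Stallings \cite{Stallings}. Lemma~\ref{lem:geodesic} is a version for words of the ``no missing shells'' criterion for quasiconvexity; see \cite[Lemma~2.12]{MPW}. We apply it to an infinite graph.
\end{itemize}

\subsubsection*{The organization of this article}
Section~\ref{sec:groups} defines the groups. Section~\ref{sec:graph} builds the graph, shows that geodesics can be read in it, and deduces that $H$ is free. Section~\ref{sec:bounds} bounds the distortion from both sides and computes the exponent. Section~\ref{sec:leverage} completes the proofs of Theorems~\ref{main} and~\ref{any}.

\subsection{Preliminaries}\label{sec:prelim}

We write $|w|$ for the length of a word $w$ and $F(B)$ for the free group on $B$. A word is \emph{positive} if it has no inverse letters; the empty word counts as positive. For a group $G$ with a fixed finite generating set, $|g|_G$ is the word length of $g\in G$, and a word is \emph{geodesic} if no shorter word represents the same element. For a finitely generated subgroup $H$, set
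$$\Dist_H^G(n)\ =\ \max\{\,|h|_H : h\in H,\ |h|_G\leq n\,\}.$$
We write $f\preceq g$ if there is a $C$ with $f(n)\leq Cg(Cn+C)+Cn+C$ for all $n$, and $f\simeq g$ if also $g\preceq f$. Up to $\simeq$, distortion does not depend on the generating sets.

Let $\Rel$ be a finite set of cyclically reduced words, and let $\Rel^\ast$ consist of the cyclic conjugates of these words and of their inverses. A \emph{piece} is a common prefix of two distinct elements of $\Rel^\ast$. The \emph{uniform $C'(\lambda)$ condition} says that every piece is shorter than $\lambda$ times the length of the shortest word in $\Rel$. It implies the usual $C'(\lambda)$ condition.

\begin{thm}[Greendlinger's lemma {\cite[Theorem~V.4.4]{LS}}]\label{thm:greendlinger}
Suppose $G=\langle S\mid\Rel\rangle$ satisfies $C'(\lambda)$ with $\lambda\leq 1/6$. Then every non-empty reduced word representing $1$ in $G$ has a subword $s$ that is a prefix of some $r\in\Rel^\ast$ with $|s|>(1-3\lambda)|r|$.
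\end{thm}

In particular such a presentation is a Dehn presentation, so $G$ is hyperbolic \cite[Theorem~III.$\Gamma$.2.6]{BH}. These are the only outside results used for Theorem~\ref{main}.

Fix $k$, $P$, $Q$ and $\alpha$ as in Theorem~\ref{main}. For $j\geq 0$, let $\E_j$ be the set of functions $f\colon\N\to\N$ for which there is an $A\geq 1$ such that
$$\exp^j(n^\alpha/A)\ \leq\ f(n)\ \leq\ \exp^j(An^\alpha)\qquad\text{for all large } n.$$

\begin{lemma}\label{lem:growth}
Let $f\in\E_j$.
\begin{enumerate}
\item $f(n)\simeq\exp^j(n^\alpha)$.
\item If $m\geq 3$ is an integer, then $m^f\in\E_{j+1}$.
\item If $j\geq 1$ and there is an integer $C\geq 1$ with $f(\lfloor n/C\rfloor)/C\leq g(n)\leq nf(Cn)$ for all large $n$, then $g\in\E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), absorb $A$ by rescaling $n$. For $a,x\geq 1$ we have $ae^x\leq e^{ax}$, and so, by induction, $a\exp^j(x)\leq\exp^j(ax)$. This gives (2) and the lower bound in (3). The upper bound in (3) follows from $n\exp^j(x)\leq(\exp^j(x))^2\leq\exp^j(2x)$, which holds for $j\geq1$ and $x\geq n\geq 1$.
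\end{proof}

\subsection{Motivation for our construction}

This subsection is informal and is not used in the proofs. Consider generators $z,x_0,x_1,y_0,y_1$ and relations
$$z\,x_i\,z^{-2}=X_i,\qquad z^2\,y_i\,z^{-1}=Y_i\qquad(i=0,1),$$
where $X_i$ and $Y_i$ are positive words of a large odd length $m$ that alternate between $x$-letters and $y$-letters. Draw the ray with vertices $1,z,z^2,\ldots$, and add two $x$-edges from $z^n$ to $z^{2n}$ and two $y$-edges back. Each relation trades an added edge at $z^{n+1}$ for a path of $m$ added edges at $z^n$. After $n$ rounds of trading, an edge at $z^n$ has become a positive word of length $m^n$ in the four loops at the origin. A path of length $n+1$ can reach $z^{2^n}$, so we expect $\langle x_0,x_1,y_0,y_1\rangle$ to be doubly exponentially distorted.

To slow this down, we put a base-$Q$ counter in front of the string of $z$'s. Crossing an $x$-edge now adds $1$ to the counter, and the number of $z$'s is multiplied by $P$ only when the counter needs a new digit. That happens about $\log_Q n$ times in $n$ steps. Starting from $z^n$, we reach a word of length about $nP^{\log_Q n}=n^\alpha$.

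It remains to rule out shortcuts through the rest of the group. The long words make up nearly all of each relator, and wherever one of their letters labels an edge of the graph, the whole relator can be read through that edge. So Dehn's algorithm never leaves the graph.

\section{Our groups}\label{sec:groups}

\subsection{Two transducers}

A \emph{transducer} on a finite alphabet $B$ has finitely many \emph{states}, one of them \emph{initial}, and a set of \emph{transitions} $\sigma\trans{b}{\omega}\sigma'$. Here $\sigma$ and $\sigma'$ are states, the \emph{input} $b$ is a letter of $B$, and the \emph{output} $\omega$ is a non-empty positive word on $B$. There is at most one transition for each pair $(\sigma,b)$.

A positive word $u$ on $B$ is \emph{readable} if it is the sequence of inputs along a path of transitions from the initial state. This path is unique. Its last state is the \emph{state of $u$}, and the concatenation of its outputs is denoted $\tau(u)$. The empty word is readable and is fixed by $\tau$.

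The \emph{identity transducer} on $B$ has one state $\sigma$, and a transition $\sigma\trans{b}{b}\sigma$ for each $b\in B$. Every positive word $u$ is readable, and $\tau(u)=u$.

The \emph{counter} is the transducer on $B_0=\{d_1,\ldots,d_Q,z\}$ with four states, initial state $\mathsf{add}$, and transitions
$$
\begin{array}{ll}
\mathsf{add}\trans{d_Q}{d_1}\mathsf{add}, & \mathsf{add}\trans{d_i}{d_{i+1}}\mathsf{skip}\quad(1\leq i<Q),\\[4pt]
 & \mathsf{skip}\trans{d_i}{d_i}\mathsf{skip}\quad(1\leq i\leq Q),\\[4pt]
\mathsf{add}\trans{z}{d_1z^P}\mathsf{mult},\qquad & \mathsf{skip}\trans{z}{z}\mathsf{copy},\\[4pt]
\mathsf{mult}\trans{z}{z^P}\mathsf{mult}, & \mathsf{copy}\trans{z}{z}\mathsf{copy}.
\end{array}
$$
Call the $d_i$ \emph{digits}, and regard $d_{i_0}\cdots d_{i_{\ell-1}}$ as a \emph{numeral} for $i_0+i_1Q+\cdots+i_{\ell-1}Q^{\ell-1}$. Each integer $N\geq 0$ has exactly one numeral $[N]$, with $[0]$ empty. Its length $\ell(N)$ is non-decreasing in $N$, and takes each value $\ell$ exactly $Q^\ell$ times.

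\begin{lemma}\label{lem:counter}
The readable words of the counter are the words $[N]z^M$ with $N,M\geq 0$. The map $\tau$ permutes the numerals of each length, and
\begin{equation}\label{eq:tau}
\tau\bigl([N]z^M\bigr)\ =\ [N+1]\,z^{MP^{\ell(N+1)-\ell(N)}}\qquad\text{for } M\geq 1.
\end{equation}
In particular, $\tau$ is injective and takes readable words to readable words.
\end{lemma}

\begin{proof}
The first claim is clear from the transitions. If $[N]$ has a digit other than $d_Q$, then the counter adds $1$ to it in the usual way, arrives at $\mathsf{skip}$, and copies the $z$'s. If $[N]=d_Q^\ell$, then $[N+1]=d_1^{\ell+1}$. In this case the counter outputs $d_1^\ell$ and is still at $\mathsf{add}$, so for $M\geq 1$ it goes on to output $d_1z^{PM}$.
\end{proof}

\subsection{The definition}

We define transducers $\M_1,\ldots,\M_k$ and four-letter alphabets $B_1,\ldots,B_k$, with $\M_j$ a transducer on $B_{j-1}$. Let $\M_1$ be the counter. Given $\M_j$, introduce for each of its states $\sigma$ four new letters
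$$x_{\sigma,0},\quad x_{\sigma,1},\quad y_{\sigma,0},\quad y_{\sigma,1},$$
the \emph{$\sigma$-letters}. Let $B_j$ be the set of four letters for the initial state. If $j<k$, let $\M_{j+1}$ be the identity transducer on $B_j$. Different transducers have disjoint sets of states.

Each transition $\sigma\trans{b}{\omega}\sigma'$ of each $\M_j$ contributes four relations,
\begin{equation}\label{eq:relations}
b\,x_{\sigma',i}\,\omega^{-1}\ =\ X,\qquad\qquad \omega\,y_{\sigma',i}\,b^{-1}\ =\ Y\qquad\qquad(i=0,1).
\end{equation}
The right-hand sides are positive words on the $\sigma$-letters, all of one odd length $m$, of the forms
$$X\ =\ x_{\sigma,\ast}\,y_{\sigma,\ast}\,x_{\sigma,\ast}\cdots y_{\sigma,\ast}\,x_{\sigma,\ast},\qquad Y\ =\ y_{\sigma,\ast}\,x_{\sigma,\ast}\,y_{\sigma,\ast}\cdots x_{\sigma,\ast}\,y_{\sigma,\ast}.$$
The subscripts $\ast\in\{0,1\}$ vary from relation to relation, as follows. Let $\nu$ be the total number of relations, which does not depend on $m$. Cut the first $\nu m$ letters of the infinite word
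$$\Omega\ =\ 1\,0\,1\,0^2\,1\,0^3\,1\,0^4\cdots$$
into $\nu$ blocks of length $m$. Each relation takes its subscripts from a block of its own.

Call the left-hand side of a relation its \emph{head} and the right-hand side its \emph{tail}. The associated relator is the head followed by the inverse of the tail. It is cyclically reduced, because $b$ and $\omega$ are non-empty positive words on $B_{j-1}$, an alphabet disjoint from the $\sigma$- and $\sigma'$-letters. Every head has length at most $c:=P+3$.

For $0\leq j\leq k$, let $S_j$ consist of $B_0$ and the letters for all states of $\M_1,\ldots,\M_j$. Let $\Rel_j$ be the set of relators contributed by $\M_1,\ldots,\M_j$, and put
$$G_j\ =\ \langle\,S_j\mid\Rel_j\,\rangle,\qquad H_j\ =\ \langle B_j\rangle\ \leq\ G_j.$$
So $G_0=H_0=F(B_0)$. The groups of Theorem~\ref{main} will be $G=G_k$ and $H=H_k$.

\subsection{Small cancellation}

\begin{lemma}\label{lem:sc}
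For all large odd $m$, the set $\Rel_k$ satisfies the uniform $C'(1/12)$ condition.
\end{lemma}

\begin{proof}
A subword of $\Omega$ containing two $1$'s occurs at only one position. Within the first $\nu m$ letters, each run of $0$'s has length at most $\sqrt{2\nu m}$. So a word occurring at two positions among those letters has length at most $L:=2\sqrt{2\nu m}+1$.

Let $\pi$ be a common prefix of distinct $r,r'\in\Rel_k^\ast$. Delete from $\pi$ the at most $2c$ letters that come from the head of $r$ or of $r'$. This leaves at most $2c+1$ non-empty subwords, each lying in the tail or inverted tail of both $r$ and $r'$. Tails are positive, so the two occurrences of such a subword have the same orientation. Its subscripts come from two different positions in $\Omega$, since otherwise $r=r'$. Hence
$$|\pi|\ \leq\ 2c+(2c+1)L\ =\ O(\sqrt m),$$
whereas every relator is longer than $m$.
\end{proof}

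Fix such an $m$ with $m>4c$. Each $\Rel_j$ then satisfies $C'(1/12)$, and each $G_j$ is hyperbolic.

\section{A graph in which geodesics can be read}\label{sec:graph}

Fix $j$ with $1\leq j\leq k$, and assume that $B_{j-1}$ is a free basis of $H_{j-1}$. This holds for $j=1$. Corollary~\ref{cor:free} will prove the same for $B_j$, so by induction the results of this section hold for every $j$. States, readable words and $\tau$ all refer to $\M_j$.

\subsection{The graph and its weights}

By our assumption, distinct positive words on $B_{j-1}$ represent distinct elements of $G_{j-1}$, and we identify them with those elements. Start with the Cayley graph of $G_{j-1}$ with respect to $S_{j-1}$, and call its edges \emph{old}. For each readable word $u$, with state $\sigma$ say, attach four \emph{new} edges:
\begin{itemize}
\item two from $u$ to $\tau(u)$, labelled $x_{\sigma,0}$ and $x_{\sigma,1}$;
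\item two from $\tau(u)$ to $u$, labelled $y_{\sigma,0}$ and $y_{\sigma,1}$.
\end{itemize}
We say that these four edges \emph{belong to} $u$. Call the resulting graph $\Lambda_j$. Paths may cross edges in either direction, and $\lab(\gamma)$ denotes the word on $S_j$ read along a path $\gamma$.

Because $\tau$ is injective, $\Lambda_j$ is \emph{folded}: at each vertex, at most one edge with a given label leaves and at most one arrives. So a path is determined by its label and the position of any one of its vertices, and a cancelling pair of letters in its label comes from a backtrack.

Suppose $u$ is readable with state $\sigma$, and $\sigma\trans{b}{\omega}\sigma'$ is a transition. Then $ub$ is readable with state $\sigma'$, and $\tau(ub)=\tau(u)\omega$. So the four relations \eqref{eq:relations} of this transition can be read around closed paths in $\Lambda_j$:
\begin{equation}\label{eq:squares}
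\begin{array}{ccc}
u & \xrightarrow{\quad b\quad} & ub\\[3pt]
{\scriptstyle X}\big\downarrow\phantom{\scriptstyle X} & & \phantom{\scriptstyle x_{\sigma',i}}\big\downarrow{\scriptstyle x_{\sigma',i}}\\[3pt]
\tau(u) & \xrightarrow{\quad\omega\quad} & \tau(ub)
\end{array}
\qquad\qquad
\begin{array}{ccc}
u & \xrightarrow{\quad b\quad} & ub\\[3pt]
{\scriptstyle Y}\big\uparrow\phantom{\scriptstyle Y} & & \phantom{\scriptstyle y_{\sigma',i}}\big\uparrow{\scriptstyle y_{\sigma',i}}\\[3pt]
\tau(u) & \xrightarrow{\quad\omega\quad} & \tau(ub)
\end{array}
\end{equation}
In each of these \emph{squares}, the top and bottom are made of old edges. The left side goes back and forth along edges belonging to $u$, and ends where it should because $m$ is odd. The right side is one edge belonging to $ub$. Every edge belonging to a non-empty word is the right side of exactly one square.

We give each edge $e$ a \emph{weight} $\rho(e)\in F(B_j)$. The weight of a path is the product of the weights of its edges, inverted for edges crossed backwards.
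\begin{itemize}
\item Old edges have weight $1$.
\item The edges belonging to the empty word are four loops at the vertex $1$, labelled by the letters of $B_j$. The weight of each is its label.
\item Recursively, the weight of an edge belonging to $ub$ is the weight of the left side of its square.
\end{itemize}
Thus the closed path around any square has weight $1$.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item The weight of an edge belonging to $u$ is a positive word of length $m^{|u|}$.
\item If $\gamma$ is a path from $g$ to $g'$, then $g\lab(\gamma)=\rho(\gamma)\,g'$ in $G_j$. In particular, the label and the weight of a closed path at $1$ represent the same element of $G_j$.
\end{enumerate}
\end{lemma}

In (2), the vertices $g$ and $g'$ are mapped to $G_j$ by the homomorphism $G_{j-1}\to G_j$ that fixes the generators.

\begin{proof}
Part (1) follows by induction on $|u|$, since the left side of a square crosses $m$ edges, all forwards.

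The equation in (2) is preserved by concatenating and reversing paths, so it suffices to check it for an edge $e$. It is clear for old edges and for the four loops at $1$. Let $e$ belong to $ub$. By induction on length, the equation holds for the left side of its square. Combining this with \eqref{eq:relations} gives, for the two kinds of square,
\begin{align*}
ub\,x_{\sigma',i}&\ =\ uX\omega\ =\ \rho(e)\,\tau(u)\,\omega\ =\ \rho(e)\,\tau(ub),\\
\tau(ub)\,y_{\sigma',i}&\ =\ \tau(u)\,Yb\ =\ \rho(e)\,ub.\qedhere
\end{align*}
\end{proof}

\subsection{Dehn's algorithm in the graph}

\begin{lemma}\label{lem:closure}
Let $s$ be a prefix of $r\in\Rel_j^\ast$ with $|s|>|r|/4$. If $s$ labels a path $\gamma$ in $\Lambda_j$ starting at $g$, then $r$ labels a closed path at $g$ of weight $1$.
\end{lemma}

\begin{proof}
If $r\in\Rel_{j-1}^\ast$, then $r$ labels a closed path of old edges at every vertex. Otherwise $r$ comes from a transition $\sigma\trans{b}{\omega}\sigma'$ of $\M_j$. As $|s|>m/4>c$, some letter of $s$ comes from the tail. It is a $\sigma$-letter or the inverse of one, so the corresponding edge $e$ of $\gamma$ belongs to a readable word $u$ with state $\sigma$.

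Consider the square \eqref{eq:squares} for this $u$ and this relation. Only one edge belonging to $u$ has the label of $e$, so the square crosses $e$ at that letter of the tail. Hence $r$ labels a closed path around the square that agrees with $\gamma$ at $e$. Since $\Lambda_j$ is folded, this closed path begins with $\gamma$, and so is based at $g$. Its weight is $1$.
\end{proof}

\begin{lemma}\label{lem:geodesic}
Let $\gamma$ be a path in $\Lambda_j$, and let $w$ be a geodesic word on $S_j$ that equals $\lab(\gamma)$ in $G_j$. Then $w$ labels a path in $\Lambda_j$ with the same endpoints and the same weight as $\gamma$.
\end{lemma}

\begin{proof}
Consider all paths with the endpoints and weight of $\gamma$ whose labels equal $w$ in $G_j$. Choose one, $\delta$, for which the free reduction $v$ of $\lab(\delta)w^{-1}$ is as short as possible. After removing backtracks we may assume that $\lab(\delta)$ is reduced. If $v$ is empty, then $\lab(\delta)=w$, as required.

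Suppose $v$ is not empty. By Theorem~\ref{thm:greendlinger} with $\lambda=1/12$, we can write $v=v_1sv_2$, where $r=st\in\Rel_j^\ast$ and $|s|>3|r|/4$. Now $v$ is a prefix of $\lab(\delta)$ followed by a suffix of $w^{-1}$. Split $s=s_1s_2$ accordingly, allowing either part to be empty. The word $s_2$ is geodesic and is a subword of $r$, so $|s_2|\leq|r|/2$. Therefore $|s_1|>|r|/4$, and $v_1s_1$ is a prefix of $\lab(\delta)$.

By Lemma~\ref{lem:closure}, $r$ labels a closed path of weight $1$ at the vertex that $\delta$ reaches after reading $v_1$. Insert the reverse of this closed path into $\delta$ there. The new path $\delta'$ is among those under consideration, and in the free group
$$\lab(\delta')\,w^{-1}\ =\ v_1r^{-1}v_1^{-1}\,v\ =\ v_1t^{-1}v_2.$$
As $|t|<|s|$, this contradicts the choice of $\delta$.
\end{proof}

\begin{cor}\label{cor:free}
The set $B_j$ is a free basis of $H_j$.
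\end{cor}

\begin{proof}
A word $h$ on $B_j$ labels a closed path at $1$ of weight $h$. If $h=1$ in $G_j$, then Lemma~\ref{lem:geodesic}, with $w$ empty, shows that this weight is trivial in $F(B_j)$.
\end{proof}

\section{The bounds on distortion}\label{sec:bounds}

For $1\leq j\leq k$, let $D_j(n)$ be the greatest length of a readable word of $\M_j$ within distance $n$ of $1$ in $\Lambda_j$. This is finite, because $\Lambda_j$ is locally finite, and it is non-decreasing in $n$. We use the generating sets $S_j$ for $G_j$ and $B_j$ for $H_j$.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
For every $n$ there is a positive word $h$ on $B_j$ with $|h|\geq m^{D_j(n)}$ and $|h|_{G_j}\leq 2n+2$.
\end{prop}

\begin{proof}
Take a readable word $u$ of length $D_j(n)$ within distance $n$ of $1$. Travel from $1$ to $u$ by a shortest path, go to $\tau(u)$ and back along edges belonging to $u$, and return to $1$ by a shortest path. Each new edge has a companion that belongs to the same word and points the opposite way, so we can arrange that all new edges are crossed forwards. Let $h$ be the weight of this closed path. By Lemma~\ref{lem:weights}, $h$ is positive, has length at least $m^{|u|}$, and equals in $G_j$ the label of the path, which has length at most $2n+2$.
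\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
For every $n$, we have $\Dist_{H_j}^{G_j}(n)\leq n\,m^{D_j(n)}$.
\end{prop}

\begin{proof}
Let $h$ be a reduced word on $B_j$ with $|h|_{G_j}\leq n$. It is both the label and the weight of a closed path at $1$. By Lemma~\ref{lem:geodesic}, it is also the weight of a closed path at $1$ of length at most $n$. Each new edge on that path belongs to one of its own endpoints, and so to a word of length at most $D_j(n)$. By Lemma~\ref{lem:weights}(1), $|h|\leq n\,m^{D_j(n)}$.
\end{proof}

\subsection{Where the exponent comes from}

\begin{prop}\label{prop:exponent}
For all $n\geq 1$, we have $D_1(2n)\geq n^\alpha/P$ and $D_1(n)\leq(P+1)n^\alpha$. Hence $D_1\in\E_0$.
\end{prop}

\begin{proof}
Follow $n$ old edges from $1$ to $z^n=[0]z^n$, and then $n$ new edges, each applying $\tau$. By \eqref{eq:tau} we arrive at $[n]z^M$ with $M=nP^{\ell(n)}$. Since $n\leq Q+\cdots+Q^{\ell(n)}\leq Q^{\ell(n)+1}$, we get $M\geq nP^{\log_Q n-1}=n^\alpha/P$.

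For the second inequality, let $[N]z^M$ be within distance $n$ of $1$. The old edges of $\Lambda_1$ form a tree. The readable words span a subtree, which by Lemma~\ref{lem:counter} contains both ends of every new edge. So a shortest path from $1$ to $[N]z^M$ visits only readable words. Each step changes the number of digits by at most $1$, so $\ell(N)\leq n$. It remains to show that $M\leq Pn^\alpha$, and we may assume $M\geq 1$.

Let $[N_1]z^{M_1},\ldots,[N_s]z^{M_s}$ be the vertices that follow the last one with no $z$. Then $s\leq n$. A new edge never joins a word containing $z$ to a word without it, so $M_1=1$. Each later step is of one of two kinds:
\begin{itemize}
\item an old edge changes $M_i$ by $1$ and fixes $N_i$;
\item a new edge changes $N_i$ by $1$ and, by \eqref{eq:tau}, fixes $M_iP^{-\ell(N_i)}$.
\end{itemize}
Let $\ell^-$ and $\ell^+$ be the least and greatest of the $\ell(N_i)$. The quantity $M_iP^{-\ell(N_i)}$ starts at no more than $P^{-\ell^-}$ and grows by at most $P^{-\ell^-}$ at each step. Thus
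$$M\ \leq\ nP^{\ell^+-\ell^-}.$$
If $\ell^+-\ell^-\geq 2$, then the $N_i$ include all $Q^{\ell^+-1}$ integers whose numerals have length $\ell^+-1$, and so $Q^{\ell^+-1}\leq n$. In every case, then, $\ell^+-\ell^-\leq 1+\log_Q n$, which gives $M\leq Pn^\alpha$.
\end{proof}

\section{Leveraging the bounds}\label{sec:leverage}

\subsection{Iterating the exponential}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $G_k$ is hyperbolic by Lemma~\ref{lem:sc}, and $H_k$ is free of rank $4$ by Corollary~\ref{cor:free}.

For $1\leq j<k$, the transducer $\M_{j+1}$ is the identity, so every new edge of $\Lambda_{j+1}$ is a loop. Hence $D_{j+1}(n)$ is the greatest length of a positive word $h$ on $B_j$ with $|h|_{G_j}\leq n$. Take this as the definition of $D_{k+1}(n)$ when $j=k$. A positive word $h$ on the free basis $B_j$ has $|h|_{H_j}=|h|$. So Propositions~\ref{prop:lower} and~\ref{prop:upper} give, for $1\leq j\leq k$ and $n\geq 6$,
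$$m^{D_j(\lfloor n/3\rfloor)}\ \leq\ D_{j+1}(n)\ \leq\ \Dist_{H_j}^{G_j}(n)\ \leq\ n\,m^{D_j(n)}.$$
By Lemma~\ref{lem:growth}(2) and (3), if $D_j\in\E_{j-1}$, then both $D_{j+1}$ and $\Dist_{H_j}^{G_j}$ lie in $\E_j$. Proposition~\ref{prop:exponent} starts the induction. We conclude that $\Dist_{H_k}^{G_k}\in\E_k$, and Lemma~\ref{lem:growth}(1) completes the proof.
\end{proof}

\subsection{Prescribing the distorted subgroup}

A subgroup $F\leq H$ is \emph{malnormal} if $g^{-1}Fg\cap F$ is trivial for all $g\in H\smallsetminus F$. In a hyperbolic group, the quasiconvex subgroups are exactly the finitely generated undistorted ones. We use the following published results.
\begin{enumerate}
\item[(a)] A non-elementary torsion-free hyperbolic group has a malnormal quasiconvex free subgroup of rank $2$ \cite[Theorem~C]{Kapovich}.
\item[(b)] A hyperbolic group is hyperbolic relative to any malnormal quasiconvex subgroup \cite[Theorem~7.11]{Bowditch}.
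\item[(c)] If $H$ is hyperbolic relative to a finitely generated subgroup $F$, and $F$ embeds in a finitely generated group $K$, then $H\ast_FK$ is hyperbolic relative to $K$ \cite[Theorem~0.1(2)]{Dahmani}.
\item[(d)] If a finitely generated group $\Gamma$ is hyperbolic relative to $K$, then $K$ is undistorted in $\Gamma$. If $K$ is also hyperbolic, then so is $\Gamma$ \cite[Lemma~5.4 and Corollary~2.41]{Osin}.
\end{enumerate}

\begin{lemma}\label{lem:malnormal}
A non-elementary torsion-free hyperbolic group has a malnormal quasiconvex free subgroup of each rank $r\geq 1$.
\end{lemma}

\begin{proof}
Malnormality and undistortedness are transitive, and finitely generated subgroups of free groups are undistorted. So by (a) it suffices to find a malnormal subgroup of rank $r$ in $F(a,b)$.

Take a path labelled $a^{r-1}$, and for $1\leq i\leq r$ attach at its $i$th vertex a circuit labelled $bab^{i+2}ab$. The resulting graph $\Theta$ is folded. So the closed paths at its first vertex define a subgroup $F\leq F(a,b)$ of rank $r$, and the coset graph of $F$ is $\Theta$ with trees attached \cite{Stallings}. Each word $ab^{i+2}a$, with $1\leq i\leq r$, labels just one path in $\Theta$.

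Let $h$ be a non-empty cyclically reduced word that labels a closed path in the coset graph. That path lies in $\Theta$, and its square runs through one of the circuits in full. So $h^2$ has a subword $(ab^{i+2}a)^{\pm1}$, and as $\Theta$ is folded, this determines where the path starts. Thus $h$ labels a closed path at only one vertex.

Now write a non-trivial element of $g^{-1}Fg\cap F$ as $fhf^{-1}$ with $h$ cyclically reduced. Then $h$ labels closed paths at both $Ff$ and $Fgf$. So these vertices coincide, and $g\in F$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $H$ be a non-elementary torsion-free hyperbolic group, and let $F$ be a non-trivial finite-rank free subgroup of a hyperbolic group $K$. Give $F$ a basis, and $K$ a finite generating set containing it. Then $H$ embeds in a hyperbolic group $\Gamma$ so that, for suitable generating sets, some integer $C\geq 1$, and all $n\geq 1$,
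$$\tfrac1C\Dist_F^K(n)\ \leq\ \Dist_H^\Gamma(n)\ \leq\ n\Dist_F^K(Cn).$$
\end{prop}

\begin{proof}
Use Lemma~\ref{lem:malnormal} to identify $F$ with a malnormal quasiconvex subgroup of $H$, and put $\Gamma=H\ast_FK$. By (b)--(d), $\Gamma$ is hyperbolic and $K$ is undistorted in $\Gamma$. Give $H$ a finite generating set containing the basis of $F$, and generate $\Gamma$ by the generators of $H$ and $K$. Choose $C$ so that $|f|_F\leq C|f|_H$ for all $f\in F$ and $|g|_K\leq C|g|_\Gamma$ for all $g\in K$. The first inequality of the proposition is then immediate.

For the second, take a path of length at most $n$ in the Cayley graph of $\Gamma$ from $1$ to some $h\in H$. Cut it at each visit to $H$. Consider one segment, from $h_1$ to $h_2$, that is not a single edge labelled by a generator of $H$. Its first and last edges are labelled by generators of $K$, and its interior vertices lie outside $H$.

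In the Bass--Serre tree, the edge $gF$ joins the vertices $gH$ and $gK$, so it meets the vertex $H$ only when $g\in H$. Adjacent vertices of the Cayley graph give edges of the tree with a common endpoint. Our segment therefore yields a path in the tree from $h_1K$ to $h_2K$ that avoids the vertex $H$. Both are neighbours of that vertex, so $h_1K=h_2K$.

Hence $h_1^{-1}h_2\in H\cap K=F$. This element has length at most $Cn$ in $K$, and so at most $\Dist_F^K(Cn)$ in $H$. There are at most $n$ segments, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{any}]
Apply Proposition~\ref{prop:transfer} with $K=G_k$ and $F=H_k$. We showed that $\Dist_F^K\in\E_k$. By Lemma~\ref{lem:growth}(3) and (1), $\Dist_H^\Gamma(n)\simeq\exp^k(n^\alpha)$.
\end{proof}

\begin{remark}
Our distortion estimate uses malnormality, through (d), and some such hypothesis is needed. Let $A$ and $B$ be split extensions of $\Z^2$ by two involutions whose product is a hyperbolic matrix. Then $\Z^2$ is undistorted in $A$ and in $B$, but $A$ is exponentially distorted in $A\ast_{\Z^2}B$. For this reason we do not use the general estimate for amalgams stated in the arXiv version of \cite{DR}.
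\end{remark}

\end{document}
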